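```latex
\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sum}{\operatorname{sum}}

\begin{document}

\begin{center}
{\LARGE\bf Sections of Lagrangian fibrations without\\[2mm]
the K\"ahler and primitivity assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi:M\to X$ be a proper Lagrangian fibration on a holomorphically
symplectic manifold, which need not be compact or K\"ahler. If the general
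fiber is primitive in homology, some degenerate twistor deformation of $M$
has a holomorphic section outside a codimension 2 subset of $X$. The section
is meromorphic when $\pi$ is locally K\"ahler. An example with Hopf surfaces
in the fibers shows that in general no meromorphic section exists. For
compact K\"ahler $M$ we also remove primitivity: the least period of a member
of the degenerate twistor family equals the divisibility of the fiber in the
lattice of cycles lying over graphs. For a hyperk\"ahler manifold it follows
that primitivity can be tested over a general plane.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sections of Lagrangian fibrations}

Let $(M,\Omega)$ be a connected holomorphically symplectic manifold of
dimension $2n$. In this paper a {\bf Lagrangian fibration} is a proper
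surjective holomorphic map $\pi:M\to X$ to an $n$-dimensional manifold, such
that all fibers are connected of dimension $n$ and $\Omega$ vanishes on the
smooth fibers. We write $U\subset X$ for the set of regular values, $F$ for a
smooth fiber, $F_x:=\pi^{-1}(x)$ and $M_B:=\pi^{-1}(B)$. The fibration is
{\bf locally K\"ahler} if $X$ is covered by open sets $B$ with $M_B$ K\"ahler.

The {\bf degree} of a class in $H^{2n}(M)$ is its value on $[F]$. The fiber
is {\bf primitive} if there is an integral class of degree 1. For compact $M$
this says that $[F]$ is not divisible in $H_{2n}(M,\Z)/\text{torsion}$.
Primitivity is necessary for the existence of a meromorphic section.

A {\bf degenerate twistor deformation} of $M$ is the complex manifold defined
by the form $\Omega+\pi^*\eta$, where $\eta$ is a closed form of type
$(2,0)+(1,1)$ on $X$ (Subsection \ref{sub:twistor}).

Bogomolov, Kamenova and Verbitsky \cite[Theorem 1.1]{BKV} found a degenerate
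twistor deformation with a meromorphic section under the following
assumptions: $M$ is compact hyperk\"ahler of maximal holonomy, $X=\C P^n$,
the fibers are reduced in codimension 1, and $F$ is primitive. Our main result
keeps only the last of these.

\begin{theorem}\label{thm:main}
Let $\pi:M\to X$ be a Lagrangian fibration on any holomorphically symplectic
manifold, with primitive fiber. Then there are a degenerate twistor
deformation $M'$ and an analytic subset $Z\subset X$ of codimension $\geq2$
such that $\pi:M'\to X$ has a holomorphic section over $X\setminus Z$. If
$\pi$ is locally K\"ahler, this section is meromorphic on $X$.
\end{theorem}

\noindent{\bf Proof:} Subsection \ref{sub:proofmain}. \qed

\medskip

One would like the section to be meromorphic with no K\"ahler assumption at
all. This is false, even if the deformation and the section may be chosen
freely.

\begin{theorem}\label{thm:hopf}
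There is a Lagrangian fibration over a bidisc, with all fibers reduced and
with primitive fiber, such that none of its degenerate twistor deformations
has a meromorphic section.
\end{theorem}

\noindent{\bf Proof:} Section \ref{sec:hopf}. \qed

\subsection{Fibers which are not primitive}

Primitivity fails for some hyperk\"ahler manifolds, for instance for
Beauville--Mukai systems with a divisible curve class (\cite{He}; see also
\cite[\S1.4]{Ba}). The natural substitute for a section is then the following.

\begin{definition}
A {\bf $k$-torsion multisection} is an analytic subvariety $S\subset M$ which
is the closure of an unramified covering of $U$, and which meets each smooth
fiber in one orbit of the group of $k$-torsion translations. The {\bf period}
of $\pi$ is the least $k$ for which such an $S$ exists.
\end{definition}

A 1-torsion multisection is a meromorphic section. For projective $M$, the
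period is the order of the generic fiber in its Weil--Ch\^atelet group.

\begin{definition}
A {\bf tube} is a $2n$-cycle contained in $\pi^{-1}(G)$, where $G\subset U$
is a finite connected graph, embedded piecewise smoothly. The {\bf tube
lattice} is the subgroup $\Theta\subset H_{2n}(M,\Z)/\text{torsion}$ generated
by tubes. It contains $[F]$.
\end{definition}

\begin{theorem}\label{thm:period}
Let $\pi:M\to X$ be a Lagrangian fibration with $M$ compact K\"ahler, and let
$e$ be the divisibility of $[F]$ in $\Theta$. Then some degenerate twistor
deformation has a $k$-torsion multisection if and only if $e$ divides $k$.
The multisection can be chosen Lagrangian.
\end{theorem}

\noindent{\bf Proof:} Subsection \ref{sub:tubes}. \qed

\medskip

If $d$ is the divisibility of $[F]$ in $H_{2n}(M,\Z)/\text{torsion}$, we get
$e\mid d\mid e^{2n}$, because an $e$-torsion multisection has degree $e^{2n}$.
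In the setting of \cite{BKV}, the theorem lets us check the hypothesis over a
surface.

\begin{corollary}\label{cor:plane}
Let $M$ be compact hyperk\"ahler of maximal holonomy, $X=\C P^n$ with
$n\geq2$, and $\Pi\subset X$ a general plane. Then $e$ divides the degree of
every class in $H^{2n}(M_\Pi,\Z)$. In particular, some degenerate twistor
deformation has a meromorphic section if and only if $F$ is primitive in
$M_\Pi$.
\end{corollary}

\noindent{\bf Proof:} Subsection \ref{sub:plane}. \qed

\medskip

A line cannot replace the plane. Hellmann's fibration has a section over a
general line, and its fiber is not primitive (\cite[\S1.5]{BKV}).

\subsection{Earlier work on twistor deformations and twists}

Degenerate twistor deformations were introduced by Verbitsky \cite{Ve}. They
are special cases of the Shafarevich--Tate twists studied by Markman
\cite{Mar} and by Abasheva and Rogov \cite{AR}. Bogomolov, D\'eev and
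Verbitsky \cite{BDV} showed that a $C^\infty$ section becomes holomorphic
after such a deformation. Their theorem needs no K\"ahler assumption, but it
needs a section to start from.

Fibrations with a section attached to a given projective fibration were
constructed by Sacc\`a \cite{Sa} and Kim \cite{Ki}. The result closest to
ours, besides \cite{BKV}, is due to Koll\'ar \cite{Ko}. From a class of degree
1 on a locally projective abelian fiber space, he constructs a twist with a
rational section. Bai \cite{Ba} compares the topology of projective twists.
In all of these works the smooth fibers are abelian varieties. In Theorem
\ref{thm:main} they are arbitrary complex tori.

Several of our tools are borrowed.
\begin{itemize}
\item Fiberwise summation of a cycle, the direct image of $\Omega$ along a
cycle, and the use of invariant cycles over lines come from \cite{BKV}.
\item The representation of a class by local transversal multisections is
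from \cite{Ko}.
\item The characteristic foliation is from Hwang and Oguiso \cite{HO}. They
assume that the fibers are of Fujiki class C. We prove the part of their
theory which we need without this assumption.
\item The cycle space argument in Section \ref{sec:kahler} goes back to
Fujiki \cite{Fu} and Lieberman \cite{Li}. Meromorphic group actions on
K\"ahler Lagrangian fibrations are studied in \cite{dCKS}.
\item Tubes are modeled on the tube mapping for hyperplane sections
\cite{Sch}.
\end{itemize}

\subsection{Scheme of the proof}

Represent a class of degree $k$ by a cycle $A$. Locally on $X$, this cycle is
homologous to an analytic cycle $W$, whose points can be added in each smooth
fiber. Integrating $\Omega$ over a chain bounded by $A-W$ gives a
$(1,0)$-current on the base. After one global correction these currents are
smooth. Their Hamiltonian flows make the local sums agree, and they identify
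$M$ locally with one degenerate twistor deformation (Section \ref{sec:trace}).

For $k=1$ we obtain a section over $U$. To extend it over a general singular
fiber, we show that the components of a reducible fiber are ruled. The rulings
generate an affine Weyl group, which moves the class of $W$ to the class of a
local section (Section \ref{sec:codim1}). Only the extension over codimension
2 uses a K\"ahler form (Section \ref{sec:kahler}). In Section
\ref{sec:period} we divide the sum by an integer. The obstruction to doing so
is the monodromy of a finite covering of $U$, and hence is visible on a graph.

\subsection{Multiple fibers and remaining questions}

A fibration with a multiple fiber cannot have primitive fiber. For a compact
hyperk\"ahler manifold of maximal holonomy fibered over $\C P^n$, there are no
multiple fibers in codimension 1 (\cite{KOS,KV}); we do not use this. We do
not prove that, for such a manifold, the absence of all multiple fibers implies
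primitivity. Also, the example in Theorem \ref{thm:hopf} is not compact, and we
do not know whether a compact example exists.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on Lagrangian fibrations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Hamiltonian flows and degenerate twistor deformations}
\label{sub:twistor}

Let $\beta$ be a smooth $(1,0)$-form on an open set $B\subset X$. There is a
unique real vector field $v$ on $M_B$ with $i_v\Omega=\pi^*\beta$. It is
tangent to the smooth fibers, so $d\pi(v)=0$ everywhere, and it is complete
because $\pi$ is proper. Denote its time one flow by $\exp(\beta)$. These
flows commute, and Cartan's formula gives
\begin{equation}\label{eq:flow}
\exp(\beta)^*\Omega=\Omega+\pi^*d\beta .
\end{equation}
If $\beta$ is holomorphic, so is $\exp(\beta)$.

Let $\eta$ be a closed $(2,0)+(1,1)$-form on $X$, and put
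$\Omega':=\Omega+\pi^*\eta$. Locally $\eta=d\beta$ with $\beta$ of type
$(1,0)$. By \eqref{eq:flow}, there is a unique complex structure for which
$\Omega'$ is holomorphically symplectic. This defines the degenerate twistor
deformation $M'$. Locally over $X$ it is isomorphic to $M$. In particular it
has the same fibers, and it is locally K\"ahler if $M$ is. The flows defined by
$\Omega$ and by $\Omega'$ coincide.

\begin{remark}
On $\C P^n$ we have $H^{0,1}=0$. Hence $\eta=t\omega+d\beta$, with $\omega$
the Fubini--Study form, $t\in\C$, and $\beta$ a global $(1,0)$-form. By
\eqref{eq:flow}, $M'$ is isomorphic over $X$ to the member $(M,I_t)$ of the
family in \cite{BKV}. Thus Theorem \ref{thm:main} contains
\cite[Theorem 1.1]{BKV}.
\end{remark}

\subsection{Sums of cycles}

For $x\in U$, the flows make $F_x$ a torsor under a torus
$T^*_xX/\Lambda_x$. The lattices $\Lambda_x=H_1(F_x,\Z)$ form a local system
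$\Lambda$ of closed holomorphic 1-forms. A 0-cycle of degree zero on $F_x$
has a well-defined sum in $T_x^*X/\Lambda_x$.

Let $J^k_x$ be the set of 0-cycles of degree $k$ on $F_x$, where two cycles
are identified if their difference has sum zero. These sets form a holomorphic
torsor $J^k\to U$ under $J^0=T^*U/\Lambda$, and $J^1=M_U$. For $N\geq1$,
multiplication by $N$ is a finite covering $J^k\to J^{Nk}$. As smooth bundles,
the $J^k$ are the same for $M$ and $M'$.

By a {\bf chain} we mean a locally integral current. Chains compute
Borel--Moore homology, so classes in $H^{2n}(M_B,\Z)$ are represented by
$2n$-cycles. We use two kinds of $2n$-cycles:
\begin{itemize}
\item {\bf finite analytic} cycles, which are integer combinations of
$n$-dimensional analytic subvarieties finite over $B$;
\item {\bf unramified} cycles over $B\subset U$, which are locally on $B$
integer combinations of $C^\infty$ sections.
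\end{itemize}
A cycle $W$ of either kind and of degree $k$ defines a section $\Sum W$ of
$J^k$ over $B\cap U$. If $W$ is finite analytic, this section is continuous,
and holomorphic off the branch locus, hence holomorphic. Applying
$\exp(\beta)$ to $W$ adds $k\beta$ to $\Sum W$.

\begin{lemma}\label{lem:local}
Let $x\in X$, and let $V_1,\dots,V_r$ be the reduced irreducible components
of $F_x$.
\begin{enumerate}
\item[(i)] A class in $H^{2n}(M,\Z)$ which vanishes on all $[V_i]$ is zero
over a neighbourhood of $x$.
\item[(ii)] Every class in $H^{2n}(M,\Z)$ is represented over a neighbourhood
of $x$ by a finite analytic cycle. For $x\in U$ one can take a multiple of a
section.
\end{enumerate}
\end{lemma}

\begin{proof}
By properness, $\varinjlim_{B\ni x}H^{2n}(M_B,\Z)=H^{2n}(F_x,\Z)$. Evaluation
on the $[V_i]$ identifies this group with $\Z^r$, which proves (i). Take a
small $n$-dimensional disc $W_i$ transversal to $V_i$ at a general point. It
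meets $F_x$ only at this point, so it is closed and finite over a small
neighbourhood of $x$. The $W_i$ give the standard basis of $\Z^r$, which
proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the deformation via trace currents}
\label{sec:trace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The trace of a chain}

\begin{definition}
The {\bf trace} of a chain $\Gamma$ in $M_B$ is the current on $B$ given by
\[
\langle\Tr\Gamma,\psi\rangle:=\int_\Gamma\Omega\wedge\pi^*\psi .
\]
A form $\beta$ is identified with the current
$\psi\mapsto\int\beta\wedge\psi$.
\end{definition}

Since the smooth fibers are Lagrangian, $\Omega\wedge\pi^*\psi=0$ for every
$\psi$ of type $(n,q)$. Together with Stokes' formula, this gives the
following.
\begin{enumerate}
\item[(T1)] The trace of a $2n$-cycle is a closed current of type
$(2,0)+(1,1)$. For a complex analytic cycle it has type $(2,0)$, and hence is
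a holomorphic form.
\item[(T2)] The trace of a $(2n+1)$-chain $\Gamma$ has type $(1,0)$, and
$d\Tr\Gamma=\Tr\partial\Gamma$.
\item[(T3)] The trace of the boundary of a $(2n+2)$-chain is zero.
\end{enumerate}

The next lemma is a form of Abel's theorem.

\begin{lemma}\label{lem:abel}
Let $A=\partial\Gamma$ be a $2n$-cycle in $M_B$.
\begin{enumerate}
\item[(i)] On any open subset of $B\cap U$ over which $A$ is unramified,
$\Tr\Gamma$ is a smooth form, and $\Sum A=\Tr\Gamma$ modulo $\Lambda$.
\item[(ii)] If $A$ is complex analytic, not necessarily finite over $B$, then
$\Tr\Gamma$ is a holomorphic 1-form on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (T1) and (T2), which give $\bar\partial\Tr\Gamma=0$.

For (i) we may assume that $B$ is a small ball in $U$. Given a smooth section
$a$ and a smooth $(1,0)$-form $\beta$, let $\Gamma(a,\beta)$ be the chain
\[
[0,1]\times B\to M,\qquad (\tau,x)\mapsto\exp(\tau\beta)\,a(x).
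\]
Its boundary is $\exp(\beta)a-a$. The pullback of $\Omega$ to $[0,1]\times B$
is $a^*\Omega+d(\tau\beta)$, so $\Tr\Gamma(a,\beta)=\beta$.

The cycle $A$ has degree zero, so we can write
$A=\sum_i(\exp(\beta_i)a_i-a_i)$. Then $\Gamma-\sum_i\Gamma(a_i,\beta_i)$ is a
$(2n+1)$-cycle in $M_B\cong B\times F$. Since
$H_{2n+1}^{BM}(B\times F,\Z)=H_1(F,\Z)$, it is homologous to
$\Gamma(a,\lambda)$ for a section $\lambda$ of $\Lambda$. By (T3),
$\Tr\Gamma=\sum_i\beta_i+\lambda$.
\end{proof}

\subsection{Gluing the local sums}

\begin{proposition}\label{prop:glue}
Let $\alpha\in H^{2n}(M,\Z)$ have degree $k\geq1$. There are a degenerate
twistor deformation $(M',\Omega')$ and a smooth section $s$ of $J^k$ over $U$
with the following properties.
\begin{enumerate}
\item[(i)] Over a neighbourhood of each point of $X$, there is a finite
analytic cycle $W'$ in $M'$ with $s=\Sum W'$. The trace of $W'$ with respect
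to $\Omega'$ is zero.
\item[(ii)] If $\alpha$ is represented over an open set $O\subset U$ by an
unramified cycle $A'$, then $s=\Sum A'+\beta$ for a smooth $(1,0)$-form
$\beta$ on $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Represent $\alpha$ by a cycle $A$. By the
Dolbeault--Grothendieck lemma, the complex of smooth forms of types $(p,q)$
with $p\geq1$ has the same cohomology as the corresponding complex of
currents. By (T1) we can therefore write
\[
\Tr A=-\eta+d\gamma,
\]
where $\eta$ is a smooth closed $(2,0)+(1,1)$-form and $\gamma$ is a
$(1,0)$-current on $X$. Put $\Omega':=\Omega+\frac1k\pi^*\eta$.

{\bf Step 2:} For every $x\in X$, Lemma \ref{lem:local} gives a neighbourhood
$B_x$, a finite analytic cycle $W_x$ and a chain $\Gamma_x$ with
$A-W_x=\partial\Gamma_x$ over $B_x$. For $x\in U$ we take $W_x$ to be a
multiple of a section. The $(1,0)$-current $\beta_x:=\Tr\Gamma_x-\gamma$
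satisfies
\begin{equation}\label{eq:dbeta}
d\beta_x=-\eta-\Tr W_x .
\end{equation}
Thus $\bar\partial\beta_x$ is smooth, and $\beta_x$ is smooth by elliptic
regularity.

Over $B_x\cap B_y$ we have $W_y-W_x=\partial(\Gamma_x-\Gamma_y)$. Lemma
\ref{lem:abel} gives
\[
\Sum W_y-\Sum W_x=\beta_x-\beta_y \mod\Lambda
\]
off the branch loci, and by continuity on all of $B_x\cap B_y\cap U$. Hence
the sections $\Sum W_x+\beta_x$ glue to a section $s$ of $J^k$.

{\bf Step 3:} Let $g_x:=\exp(\beta_x/k)$. By \eqref{eq:flow} and
\eqref{eq:dbeta},
\[
g_x^*\Omega'=\Omega-\tfrac1k\pi^*\Tr W_x .
\]
The right side has type $(2,0)$ on $M$, so its kernel contains $T^{0,1}M$.
The kernel of $\Omega'$ is $T^{0,1}M'$. Therefore $g_x$ is a biholomorphism
from $M$ to $M'$ over $B_x$. The cycle $W':=g_x(W_x)$ is finite analytic in
$M'$, and its sum is $s$. Its trace with respect to $\Omega'$ is
$\Tr W_x-\frac1k\cdot k\Tr W_x=0$. This proves (i).

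For (ii), write $A-A'=\partial\Gamma'$ over $O$ and put
$\beta:=\Tr\Gamma'-\gamma$. Near $x\in O$ we have
$A'-W_x=\partial(\Gamma_x-\Gamma')$. By Lemma \ref{lem:abel}, the current
$\beta_x-\beta$ is smooth, and equals $\Sum A'-\Sum W_x$ modulo $\Lambda$.
Hence $\beta$ is smooth and $s=\Sum A'+\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension over the general singular fibers}
\label{sec:codim1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The aim of this section is the following theorem. Nothing is assumed on the
metric properties of $M$ or of its fibers.

\begin{theorem}\label{thm:codim1}
For every Lagrangian fibration $\pi:M\to X$ there is an analytic subset
$Z\subset X$ of codimension $\geq2$ with the following property. If $W$ is a
finite analytic cycle of degree 1 over an open set $B$, then $\Sum W$ extends
to a holomorphic section of $\pi$ over $B\setminus Z$.
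\end{theorem}

\subsection{The characteristic foliation}

Let $\Delta$ be the union of the divisorial components of $X\setminus U$. Let
$D$ be the reduced divisor $\pi^{-1}(\Delta)$, and $\nu:\hat D\to D$ its
normalization. Stratify $D$ and $\hat D$ by their iterated singular loci. By
the theorems of Sard and Remmert, all strata map submersively to $\Delta$ over
the complement of a nowhere dense analytic subset of $\Delta$. Let $Z$ be the
union of this subset, the singular locus of $\Delta$, and the other components
of $X\setminus U$.

Fix $x\in\Delta\setminus Z$. We work over a small ball with coordinates
$z,w_1,\dots,w_{n-1}$ centered at $x$, such that $\Delta=\{z=0\}$. The forms
$\pi^*dw_l$ are independent on each stratum of $D$, and hence on $M$ near
$F_x$. This has two consequences.
\begin{itemize}
\item The set $M_0:=\{w=0\}\subset M$ is a manifold of dimension $n+1$ with
trivial canonical bundle. In it, the divisor of $z$ is $\sum_im_iV_i$, where
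the $V_i$ are the components of $F_x$.
\item The holomorphic Hamiltonian vector fields $v_l$ of the $w_l$ are
pointwise independent. They define a locally free action of $\C^{n-1}$, which
lifts to $\hat D$.
\end{itemize}

A stratum of $\hat D$ which meets the fiber over $x$ is invariant under
$\C^{n-1}$ and submersive over $\Delta$. So it has dimension at least
$2n-2=\dim\hat D-1$. As $\hat D$ is normal, it is smooth and submersive over
$\Delta$ near this fiber. The singular locus of $D$ meets $F_x$ in dimension
at most $n-1$. Hence the fiber of $\hat D$ over $x$ is the disjoint union of
the normalizations $\hat V_i$ of the $V_i$, and these are smooth.

The contractions of $\nu^*\Omega$ with the $v_l$ are the independent forms
$dw_l$, and the span of the $v_l$ is isotropic. Therefore $\nu^*\Omega$ has
rank $2n-2$. Its kernel $\mathcal K$ is an invariant line bundle annihilated
by the $dw_l$, and
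\begin{equation}\label{eq:split}
T\hat V_i=\langle v_1,\dots,v_{n-1}\rangle\oplus\mathcal K .
\end{equation}
The leaves of $\mathcal K$ are the {\bf characteristic leaves}.

\begin{proposition}\label{prop:ruled}
Suppose that $F_x$ is reducible. Then each characteristic leaf
$\ell_i\subset\hat V_i$ is a smooth rational curve. The intersection numbers
in $M_0$ satisfy $\ell_i\cdot V_i\in\{-1,-2\}$. For $j\neq i$ we have
$\ell_i\cdot V_j\geq0$, with strict inequality exactly when $V_i$ meets $V_j$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Consider the 1-forms on $\hat V_i$ which are dual to the $v_l$
and vanish on $\mathcal K$. They are invariant, and $\mathcal K$ has rank 1,
so they are closed. On the universal cover they integrate to a
$\C^{n-1}$-equivariant map to $\C^{n-1}$. This splits the universal cover as
$\C^{n-1}\times R$, where $R$ is a simply connected Riemann surface.

Deck transformations commute with the action and preserve $\mathcal K$. So
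they have the form $(u,p)\mapsto(u+c,h(p))$. Let $H$ be the group of all
automorphisms $h$ of $R$ which occur.

{\bf Step 2:} By adjunction,
\begin{equation}\label{eq:adj}
K_{\hat V_i}=\nu^*V_i-\mathfrak c_i,
\end{equation}
where $\mathfrak c_i\geq0$ is the conductor divisor. Put $m:=m_i$. Since
$\sum_jm_jV_j$ is the divisor of $z$, the bundle $K_{\hat V_i}^{-m}$ has a
section with divisor
\[
m\,\mathfrak c_i+\sum_{j\neq i}m_j\,\nu^*V_j .
\]
This divisor is not empty, because $F_x$ is connected and reducible. The
section is built canonically from $\Omega^n$, $z$ and the $w_l$, so it is
$\C^{n-1}$-invariant. By \eqref{eq:split}, it defines an $H$-invariant
holomorphic section $\xi\not\equiv0$ of $(TR)^{\otimes m}$ which has a zero.

{\bf Step 3:} We show that $R=\C P^1$. Otherwise $R$ is the unit disc or
$\C$, and we write $\xi=f(p)\,\partial_p^{\otimes m}$.

If $R$ is the disc, the Poincar\'e norm of $\xi$ descends to the compact
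manifold $\hat V_i$. Hence $|f|\leq C(1-|p|^2)^m$, and $f=0$ by the maximum
principle. This is a contradiction.

If $R=\C$, let $H_0\subset H$ be the subgroup of translations. The entire
function $f$ is nonconstant and $H_0$-periodic, so $H_0$ is infinite cyclic or
trivial.
\begin{itemize}
\item If $H_0$ is infinite cyclic, the elements of $H$ have linear part
$\pm1$. Then $H_0$ has index at most 2 in $H$, and $\C/H$ is not compact. But
$\C/H$ is a continuous image of $\hat V_i$.
\item If $H_0$ is trivial, $H$ is commutative and has a fixed point $p_0$. The
deck group acts freely and properly on $\C^{n-1}\times\{p_0\}$, and $\hat V_i$
is a line bundle over the quotient. This also contradicts compactness.
\end{itemize}

{\bf Step 4:} A deck transformation which preserves $\{u\}\times\C P^1$ has a
fixed point, so it is trivial. Thus $\ell_i$ is an embedded $\C P^1$. It meets
every $\C^{n-1}$-orbit in $\hat V_i$. Hence it has positive intersection with
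every nonzero invariant effective divisor, which proves the claim for
$j\neq i$.

The relation $\sum_jm_j\,\ell_i\cdot V_j=0$ now gives $\ell_i\cdot V_i<0$.
Finally, \eqref{eq:split} and \eqref{eq:adj} give
$\ell_i\cdot V_i=-2+\ell_i\cdot\mathfrak c_i\geq-2$.
\end{proof}

\subsection{Reflections in the characteristic leaves}

We use a standard fact on affine Weyl groups
(\cite[Theorem 4.3, Proposition 5.8(b)]{Ka}).

\begin{lemma}\label{lem:weyl}
Let $(a_{ij})$ be an indecomposable integer matrix with $a_{ii}=2$, with
$a_{ij}\leq0$ for $i\neq j$, and with $a_{ij}=0$ exactly when $a_{ji}=0$.
Suppose that $\sum_ja_{ij}m_j=0$ for all $i$, where the $m_j$ are positive.
Then every vector $(b_j)$ with $\sum_jb_jm_j>0$ is carried to a vector with
non-negative entries by finitely many of the reflections
$(b_j)\mapsto(b_j-b_ia_{ij})$. \qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:codim1}]
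Let $x\in B\cap\Delta\setminus Z$. We shrink $B$ around $x$ when needed. Let
$b_j$ be the value of the class of $W$ on $[V_j]$. Then $\sum_jb_jm_j=1$.

{\bf Step 1:} Suppose that $F_x$ is reducible. The leaf $\ell_i$ is compact
and simply connected. By Reeb stability, a neighbourhood of $\ell_i$ in
$\hat D$ is fibered in compact leaves over a transversal. The map $w$ descends
to a submersion from this transversal to $\Delta$. Choose a local section of
this submersion, and take the union of the corresponding leaves. Its direct
image is an analytic $n$-cycle $L_i$ in $M_B$, contained in $D$.

The parametrization of $L_i$ is transversal to $M_0$, and the preimage of
$M_0$ is $\ell_i$. So the class of $L_i$ takes the value $\ell_i\cdot V_j$ on
$[V_j]$.

{\bf Step 2:} Replace $L_i$ by $2L_i$ whenever $\ell_i\cdot V_i=-1$. By
Proposition \ref{prop:ruled}, the matrix $a_{ij}:=-[L_i]([V_j])$ then
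satisfies the assumptions of Lemma \ref{lem:weyl}. Each reflection adds an
integer multiple of some $[L_i]$ to our class. So there are integers $c_i$
such that $W+\sum_ic_iL_i$ is non-negative on all $[V_j]$.

This cycle has degree 1. It therefore takes the value 1 on a single component
$V_{i_0}$, which has $m_{i_0}=1$, and the value 0 on the others. If $F_x$ is
irreducible, $W$ itself has this property.

{\bf Step 3:} Since $m_{i_0}=1$, the map $\pi$ is a submersion at a general
point of $V_{i_0}$. Let $a$ be a local holomorphic section through such a
point. By Lemma \ref{lem:local}(i),
\[
W+\sum_ic_iL_i-a=\partial\Gamma
\]
near $x$. By Lemma \ref{lem:abel}(ii), the form $\beta:=\Tr\Gamma$ is
holomorphic. The $L_i$ do not meet $M_U$. Hence Lemma \ref{lem:abel}(i) gives
$\Sum W=\exp(\beta)\,a$ on a dense open set. The right side is a holomorphic
section near $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
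\section{Meromorphic sections of locally K\"ahler fibrations}
\label{sec:kahler}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The group law and the Barlet space}

We use the Barlet space of compact cycles, and Bishop's theorem: cycles of
bounded volume supported in a fixed compact set form a compact subset of it
(\cite{BM}).

\begin{lemma}\label{lem:barlet}
Let $B\subset X$ be a connected open set with $M_B$ K\"ahler, and let $W$ be a
finite analytic cycle of degree $k\geq1$ over $B$. Then the closure of
\[
\{y\in M_{B\cap U}\ :\ ky=\Sum W\ \text{in }J^k\}
\]
is an analytic subset of $M_B$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Call a subset of a fiber power of $M_{B\cap U}$ {\em tame} if it
is the part over $U$ of an analytic subset of the same fiber power of $M_B$.
Tame sets have analytic closure. They are stable under fiber products and
intersections. They are stable under projections by Remmert's theorem.

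Write $W=W^+-W^-$ with $W^\pm$ effective. The ordered tuples which list the
points of $W^\pm$ in a fiber, with multiplicities, form a tame set. The
equation $ky=\Sum W$ is expressed in terms of $y$ and these tuples by
iterating the operation $(y_1,y_2,y_3)\mapsto y_3+(y_2-y_1)$. So it suffices
to show that the graph $P$ of this operation is tame.

{\bf Step 2:} Let $\mathcal B\to B$ be the Barlet space of effective
$n$-cycles contained in the fibers of $M_B\times_BM_B\to B$. In a complex
torus, an effective cycle homologous to a subtorus is a translate of it. So
the graphs of translations of the smooth fibers are exactly the cycles in the
class of the diagonal. They form an irreducible, open and closed subset of
$\mathcal B|_{B\cap U}$, parametrized by $J^0$. Its closure is an irreducible
component $\mathcal B_0$ of $\mathcal B$.

The K\"ahler volume is constant on $\mathcal B_0$, so $\mathcal B_0$ is proper
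over $B$ by Bishop's theorem. Consider the quadruples $(y_1,y_2,y_3,y_4)$ such
that $(y_1,y_2)$ and $(y_3,y_4)$ lie on a common cycle from $\mathcal B_0$. By
Remmert's theorem they form an analytic set. Its part over $U$ is $P$.
\end{proof}

\begin{corollary}\label{cor:torsion}
Suppose that $\pi$ is locally K\"ahler, and let $M'$ and $s$ be as in
Proposition \ref{prop:glue}. Then the closure of $\{y\in M_U: ky=s\}$ is a
Lagrangian $k$-torsion multisection of $M'$.
\end{corollary}

\begin{proof}
The fibration $M'\to X$ is locally K\"ahler, so the closure is analytic by
Lemma \ref{lem:barlet}. Let $y$ be one of its sheets over a small ball in $U$
where $W'$ is unramified. Then $ky-W'=\partial\Gamma$, and this cycle has sum
zero. Compute traces with $\Omega'$. By Lemma \ref{lem:abel}, $\Tr\Gamma$ is a
section of $\Lambda$, hence closed. Therefore $k\,y^*\Omega'=\Tr W'=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proofmain}

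\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:glue} to a class of degree 1. We obtain $M'$ and a
section $s$ of $M'\to X$ over $U$. Near every point of $X$ it is the sum of a
finite analytic cycle of degree 1. By Theorem \ref{thm:codim1}, applied to
$M'$, it extends holomorphically to $X\setminus Z$. If $\pi$ is locally
K\"ahler, the closure of its image is analytic by Corollary
\ref{cor:torsion}, so $s$ is meromorphic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The least period in the degenerate twistor family}
\label{sec:period}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $M$ is compact and K\"ahler.

\subsection{Torsion multisections and tubes}\label{sub:tubes}

\begin{lemma}\label{lem:graph}
Let $O\subset U$ be an open set which deformation retracts onto a finite
connected graph.
\begin{enumerate}
\item[(i)] Every smooth section of $J^k$ over $O$ is the sum of an unramified
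cycle.
\item[(ii)] Every class in $H^{2n}(M_O,\Z)$ is represented by an unramified
cycle.
\item[(iii)] Unramified cycles over $O$ with the same degree and the same sum
are homologous.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $M_O\to O$ has a smooth section $o$, because its fibers are
connected. Any section of $J^k$ is the sum of $(k-1)o+y$ for a section $y$ of
$M_O$. This proves (i).

Since $H^{2n-1}(F,\Z)=H_1(F,\Z)$, the Leray spectral sequence gives
\[
0\to H^1(O,\Lambda)\to H^{2n}(M_O,\Z)\xrightarrow{\deg}\Z\to0 .
\]
Let $c$ be the connecting map from smooth sections of $J^0$ to
$H^1(O,\Lambda)$. It is onto, because the sheaf of smooth $(1,0)$-forms is
fine.

Let $A$ be an unramified cycle of degree zero, and write $A=\partial\Gamma_i$
over small balls. The class of $A$ in $H^1(O,\Lambda)$ is represented by the
\v Cech cocycle of the homology classes of $\Gamma_i-\Gamma_j$. By the proof
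of Lemma \ref{lem:abel}, this cocycle is $\Tr\Gamma_i-\Tr\Gamma_j$, and the
forms $\Tr\Gamma_i$ are local lifts of $\Sum A$. So $[A]=c(\Sum A)$, up to a
fixed sign. Parts (ii) and (iii) follow.
\end{proof}

\begin{proposition}\label{prop:divide}
Let $G\subset U$ be a finite connected graph with $\pi_1(G)\to\pi_1(U)$
surjective. Let $\alpha_0\in H^{2n}(M,\Q)$ have degree $k\geq1$ and take
integer values on $H_{2n}(M_G,\Z)$. Then some degenerate twistor deformation
has a Lagrangian $k$-torsion multisection.
\end{proposition}

\begin{proof}
Let $O\subset U$ be a neighbourhood of $G$ which deformation retracts onto
$G$. The restriction of $\alpha_0$ to $M_O$ comes from an integral class. By
Lemma \ref{lem:graph}, this is the class of an unramified cycle $A'$. For a
sufficiently divisible $N$, the class $N\alpha_0$ comes from some
$\alpha\in H^{2n}(M,\Z)$ with $\al\phantom{}$\hspace{-0.0em}%
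\unskip$\alpha|_{M_O}=N[A']$.

Apply Proposition \ref{prop:glue} to $\alpha$. We obtain $M'$ and a section
$s$ of $J^{Nk}$, with $s=N\Sum A'+\beta$ over $O$. The finite covering
\[
\{u\in J^k: Nu=s\}\to U
\]
has the section $\Sum A'+\beta/N$ over $O$. Since $\pi_1(O)\to\pi_1(U)$ is
onto, this extends to a section $s_1$ over $U$.

The set $\{y\in M_U:ky=s_1\}$ is a union of connected components of
$\{y\in M_U:Nky=s\}$. By Corollary \ref{cor:torsion}, its closure in $M'$ is
analytic and Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
{\bf Step 1:} The class $[F]$ is not torsion, because $M$ is K\"ahler. If
$e\mid k$, there is a homomorphism $\Theta\to\Z$ taking $[F]$ to $k$. It
extends to a class $\alpha_0\in H^{2n}(M,\Q)$. The group $\pi_1(U)$ is
finitely generated, since $U$ is the complement of an analytic subset in a
compact manifold. So Proposition \ref{prop:divide} applies.

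{\bf Step 2:} Conversely, let $S$ be a $k$-torsion multisection of a
degenerate twistor deformation. For $x\in U$, the point $ky\in J_x^k$ is the
same for all $y\in S\cap F_x$. This defines a smooth section $s$ of $J^k$. The
elements of $(\Z/k)^{2n}$ add up to zero, so $\Sum S=k^{2n-1}s$.

By Lemma \ref{lem:graph}(i) and (iii), the class of $S$ is divisible by
$k^{2n-1}$ over a neighbourhood of any graph in $U$. So $[S]/k^{2n-1}$ takes
integer values on $\Theta$. Its value on $[F]$ is $k$, and hence $e\mid k$.
\end{proof}

\subsection{Restriction to a general plane}\label{sub:plane}

We recall two standard theorems.

{\bf Artin vanishing} (\cite[Theorem 10.3.8]{KS}). On a Stein manifold of
dimension $j$, a constructible sheaf has no cohomology in degrees $>j$. A
complex in ${}^pD^{\geq a}$ has no compactly supported cohomology in degrees
$<a$.

{\bf Deligne's invariant cycle theorem} (\cite[Theorem 4.1.1]{De}). For a
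surjective map of smooth projective varieties, the monodromy invariant
rational classes on a general fiber are the restrictions of classes on the
total space.

\begin{lemma}\label{lem:lefschetz}
Let $\pi:M\to\C P^n$ be a Lagrangian fibration with $M$ projective, and let
$\Pi$ be a general plane. Then $H^2(M,\Q)\to H^2(M_\Pi,\Q)$ is surjective.
\end{lemma}

\begin{proof}
Choose a flag $\Pi=P_2\subset P_3\subset\dots\subset P_n$ with all $M_{P_j}$
smooth. Put $B:=P_j\setminus P_{j-1}\cong\C^j$. It suffices to show that
$H^3_c(M_B,\Q)=0$ for $j\geq3$.

Integration against the $n$-th power of an ample class gives a splitting
$R\pi_*\Q_{M_B}=\Q_B\oplus K$. The fibers are connected, so $K$ lies in
degrees $\geq1$. Let $i$ be the inclusion of a stratum of codimension
$c\geq1$ in $B$. Its preimage has codimension $c$ in the manifold $M_B$. So
$i^!R\pi_*\Q$ and its summand $i^!K$ lie in degrees $\geq2c\geq c+1$.

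These bounds say that $K\in{}^pD^{\geq j+1}$. By Artin vanishing,
$H_c^3(B,K)=0$. Also $H^3_c(B,\Q)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
{\bf Step 1:} The statement does not change if $M$ is replaced by a degenerate
twistor deformation, so we may assume that $M$ is projective. Indeed, let $q$
be the Beauville--Bogomolov form, and $h$ a rational class close to a K\"ahler
class. There is a small $t$ with $q(h,\Omega+t\pi^*\omega)=0$. Then $h$ has
type $(1,1)$ on $(M,I_t)$, and it is K\"ahler there because K\"ahler classes
are open in families.

{\bf Step 2:} Let $\beta\in H^{2n}(M_\Pi,\Z)$ have degree $k\geq1$, and let
$C\subset\Pi$ be a general line. The manifold $M_C$ has dimension $n+1$. The
hard Lefschetz isomorphism
\[
h^{n-1}:H^2(M_C,\Q)\to H^{2n}(M_C,\Q)
\]
commutes with the monodromy of the family of lines in $\Pi$. So
$\beta|_{M_C}=h^{n-1}u$ for a monodromy invariant class $u$.

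By Deligne's theorem, $u$ extends to the variety of pairs $(y,C')$, where
$C'\subset\Pi$ is a line and $\pi(y)\in C'$. This variety is a
$\C P^1$-bundle over $M_\Pi$. Its second cohomology is spanned by
$H^2(M_\Pi,\Q)$ and the hyperplane class of the dual plane, and the latter
vanishes on $M_C$. By Lemma \ref{lem:lefschetz}, $u$ extends to $M$.

{\bf Step 3:} We have found a class $\alpha_0=h^{n-1}u\in H^{2n}(M,\Q)$ of
degree $k$ which is integral on $M_C$. By Zariski's theorem,
$\pi_1(C\cap U)\to\pi_1(U)$ is onto. Apply Proposition \ref{prop:divide} to a
graph onto which $C\cap U$ retracts. Theorem \ref{thm:period} then gives
$e\mid k$.

For $k=1$ we obtain a meromorphic section. Conversely, the class of a
meromorphic section restricts to a class of degree 1 on $M_\Pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lagrangian fibration with Hopf surfaces in its fibers}
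\label{sec:hopf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm:hopf}.

\subsection{The construction}

We recall the Tate curve. Let $g$ be a holomorphic function with $|g|<1$ on a
manifold $B$. Glue the hypersurfaces
\[
T_{k,k+1}:=\{x_ky_k=g\}\subset B\times\C^2,\qquad k\in\Z,
\]
by $x_{k+1}=1/y_k$, and call the result $T(g)$. With $z:=x_0$ we have
$x_k=z/g^k$. Put $T_k:=\{x_k\neq0\}\cong B\times\C^*$. Over a zero of $g$, the
fiber is an infinite chain of rational curves, and $T_k$ cuts out the smooth
part of the $k$-th curve. The shift $z\mapsto gz$ acts freely and properly on
$T(g)$, and the quotient is proper over $B$.

Let $\mathbb D:=\{|a|<1/2\}$, $f(a):=a(a-1/4)$ and $T:=T(f)$. This is a smooth
surface with symplectic form $\frac{dz}z\wedge da$. Consider $T\times T$ over
$X:=\mathbb D^2$, with the form
\[
\Omega=\frac{dz_1}{z_1}\wedge da_1+\frac{dz_2}{z_2}\wedge da_2,
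\]
and write $f_i:=f(a_i)$. There are four {\bf crossing points}, where
$f_1=f_2=0$. Put $j(p):=3$ at the crossing point $p=(0,0)$, and $j(p):=0$ at
the other three.

For an integer $j$, consider the open sets
\begin{equation}\label{eq:charts}
T_{k+j,\,k+j+1}\times T_k,\qquad T_{k+j+1}\times T_{k,\,k+1},\qquad k\in\Z .
\end{equation}
For any $j$, they cover all fibers except those over the crossing points.
Define an open set $\tilde M\subset T\times T$ by removing, over each crossing
point $p$, the points which are not covered for $j=j(p)$.

The shift $\delta:(z_1,z_2)\mapsto(f_1z_1,f_2z_2)$ and the $\C^*$-action
$(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2)$ commute. Both preserve
$\tilde M$ and $\Omega$. Let $M$ be the quotient of $\tilde M$ by the group
generated by $\delta$ and $2\in\C^*$.

\begin{lemma}\label{lem:hopf}
The map $\pi:M\to X$ is a Lagrangian fibration with reduced fibers. Its fibers
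over the crossing points contain no rational curves.
\end{lemma}

\begin{proof}
Each chart \eqref{eq:charts} is a trivial principal $\C^*$-bundle over its
quotient. Put
\[
x:=\frac{z_1z_2}{f_1^{k+j}f_2^k},\qquad y:=\frac{f_1f_2}{x}.
\]
The quotients of the two charts are $\{xy'=f_1\}$ and $\{x'y=f_2\}$, where
$x'=1/y'=x/f_1$. These are the two charts of the blow-up of the ideal
$(x,f_1)$ in $\{xy=f_1f_2\}$.

Thus, locally over $X$, the space $\tilde M/\C^*$ is a small resolution of
$T(f_1f_2)$, with coordinate $z_1z_2/f_1^j$, and $\delta$ acts as the shift.
Its quotient by $\delta$ is a smooth threefold $Y$, proper over $X$. The
fibers of $Y$ over the crossing points are cycles of two rational curves. The
other fibers are irreducible.

It follows that $\tilde M/\delta$ is a principal $\C^*$-bundle $\mathcal L$
over $Y$. Hence $M$ is a principal bundle over $Y$ whose fiber is the elliptic
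curve $\C^*/2^\Z$. So $M$ is a manifold, proper over $X$, with connected
2-dimensional fibers. It is locally isomorphic to $T\times T$ over $X$, so its
fibers are reduced and Lagrangian.

By \eqref{eq:charts}, each irreducible component of the fiber of $\tilde M$
over a crossing point is
$(\C\times\C^*)\cup(\C^*\times\C)=\C^2\setminus0$. Here $\lambda$ acts as the
scalar $\lambda$ or $\lambda^{-1}$. So the fiber of $M$ is a union of two Hopf
surfaces. A rational curve in it would lift to $\C^2\setminus0$, which is
impossible.
\end{proof}

\subsection{Primitivity and absence of sections}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
{\bf Step 1:} We show that $F$ is primitive. Away from the crossing points,
$z_1=z_2=1$ defines a section of $\phi:Y\to X$. The omitted fibers are curves,
so the closure of this section is a divisor, by the Remmert--Stein theorem.
Its class $u\in H^2(Y,\Z)$ has degree 1 on the fibers.

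The sheaf $R^2\phi_*\Z$ is an extension of $\Z_X$ by a sheaf supported at the
crossing points. So $H^2(X,R^2\phi_*\Z)=0$. By Artin vanishing,
$H^3(X,R^1\phi_*\Z)=H^4(X,\Z)=0$. Therefore $H^4(Y,\Z)=0$.

As a smooth bundle over $Y$, the manifold $M$ is $S(\mathcal L)\times S^1$,
where $S(\mathcal L)$ is the circle bundle of $\mathcal L$. By the Gysin
sequence
\[
H^3(S(\mathcal L),\Z)\to H^2(Y,\Z)\to H^4(Y,\Z)=0,
\]
$u$ is the fiber integral of a class on $S(\mathcal L)$. The product of this
class with a generator of $H^1(S^1,\Z)$ has degree $\pm1$ on $F$.

{\bf Step 2:} Suppose that a degenerate twistor deformation $M'$ has a
meromorphic section $s$. Its indeterminacy set $Z$ is discrete. A sequence of
point blow-ups resolves $s$ near each point of $Z$, so the fiber over such a
point contains a rational curve. The fibers of $M'$ are those of $M$. By Lemma
\ref{lem:hopf}, $Z$ contains no crossing point.

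The manifold $X\setminus Z$ is simply connected, so $s$ lifts to a $C^\infty$
section $(s_1,s_2)$ of $\tilde M\subset T\times T$ over it. A $C^\infty$
section avoids the critical points of the projection. Hence $s_1$ and $s_2$
avoid the nodes of the fibers of $T$.

{\bf Step 3:} Let $r_0=0$ and $r_1=1/4$ be the zeros of $f$. The set
$\{a_1=r_i\}\setminus Z$ is connected, so $s_1$ maps it into a single
$T_{u_i}$. In the same way, $s_2$ maps $\{a_2=r_l\}\setminus Z$ into a single
$T_{v_l}$. At the crossing point $p=(r_i,r_l)$, the description
\eqref{eq:charts} gives
\[
u_i-v_l\in\{j(p),\ j(p)+1\}.
\]
Therefore
\[
3\leq(u_0-v_0)+(u_1-v_1)=(u_0-v_1)+(u_1-v_0)\leq2,
\]
a contradiction.
\end{proof}

\end{document}
```

Typesetting correction: the first paragraph of the proof of Proposition 6.2 contains stray LaTeX commands. It should end with `$\alpha\in H^{2n}(M,\Z)$ with $\alpha|_{M_O}=N[A']$.`
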